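\documentclass[12pt]{amsart}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb,euscript}

\newcommand{\drop}{\smallsetminus}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[Real zeros and matroid bases]{An elementary proof of the
Stanley--Godsil theorem for matroids with the half--plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choe and Wagner extended theorems of Stanley and Godsil by showing that
certain polynomials counting weighted bases of a matroid with the
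half--plane property have only real zeros. We deduce this from one
inequality, which is obtained by solving a linear equation. No polynomial
is factored, and neither the Gauss--Lucas Theorem nor Hurwitz's Theorem is
used. We also derive Wagner's companion result, on matroids of rank or
corank three, from Lagrange's identity, with no case analysis or eigenvalue
argument.
\end{abstract}

\maketitle

\section{Introduction.}

Our subject begins with a counting problem of Stanley \cite{St}. Take a
matroid $\M$, a partition $\pi=(S,T,C_1,\ldots,C_k)$ of its ground--set
$E$, and integers $c_1,\ldots,c_k\geq 0$. For weights
$\y=\{y_e:\ e\in E\}$ write $\y^B:=\prod_{e\in B}y_e$, and put
$$F(x)=\sum_{j=0}^{|S|}M_j(\pi,\y)x^j:=\sum_B \y^B x^{|B\cap S|},$$
where $B$ runs over the bases that meet each $C_i$ in exactly $c_i$
elements. If there is no such basis then $F$ is identically zero, and
statements about its zeros are understood to exclude this case. Stanley
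interpreted the coefficients of $F$ as mixed volumes, with the following
result.

\begin{THM}[Stanley, 1981]
For regular $\M$ and $\y=\one$, the sequence
$M_j(\pi,\y)/\binom{|S|}{j}$ is logarithmically concave.
\end{THM}

Godsil \cite{Go} then located the zeros of $F$. His result contains
Stanley's, by Newton's Inequalities.

\begin{THM}[Godsil, 1984]
For regular $\M$ and $\y=\one$, every zero of $F$ is real and nonpositive.
\end{THM}

A polynomial has the \emph{half--plane property} if it is nonzero whenever
all its variables have positive real part. A matroid has this property if
its basis--generating polynomial $M(\w):=\sum_B\w^B$, summed over all bases,
does. Regular matroids are examples \cite{COSW}. The next theorem, due to
Choe and Wagner, therefore contains both of the above. It is the main
theorem of Wagner's paper \cite{W1}.

\begin{THM}[Theorem 4.5 of \cite{CW}, Theorem 1.3 of \cite{W1}]
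If $\M$ has the half--plane property and all the weights $y_e$ are
positive, then every zero of $F$ is real and nonpositive.
\end{THM}

The proofs in \cite{CW,W1} merge the variables within each block of $\pi$,
and then extract coefficients by a theorem of Fettweis and Basu \cite{FB}.
The shortest complete argument we know of does the same with the closure
properties in Lemma 2.4 of \cite{W3}: merge the variables, differentiate,
and set the unwanted variables to zero. Merging raises degrees, so the
differentiation step needs the Fundamental Theorem of Algebra and the
Gauss--Lucas argument. Hurwitz's Theorem in several variables is then used
twice. It shows that the degree in one variable does not drop when the
others are fixed (a point left implicit in Lemma 3.3 of \cite{W1}), and it
allows variables to be moved to the boundary of the half--plane.

The proof given here needs none of these theorems. It keeps the variables
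separate, so that the only equation to be solved is linear, and it uses no
analysis beyond the continuity of polynomials. It consists of Lemma 2.1 and
three paragraphs in Section 3. Section 4 is independent of the rest, and
gives a short proof of the other result announced in the abstract of
\cite{W1}, which concerns matroids of rank or corank three.

\section{Electrical Networks and Multiaffine Polynomials.}

Let $H$ be the open right half--plane, let $\overline{H}$ be its closure,
and write $\partial_e:=\partial/\partial w_e$. A polynomial $Q(\w)$ is
\emph{multiaffine} if it has degree at most one in each variable. In that
case, adding $\lambda$ to $w_e$ adds exactly $\lambda\,\partial_eQ$ to the
value of $Q$.

For motivation, let $Q$ enumerate the spanning trees of a network with edge
admittances $\w$. By Kirchhoff's formula, $Q/\partial_eQ$ is the admittance
of the whole network between the ends of $e$. The lemma below then says
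that the network dissipates at least as much power as the edge $e$ alone.
It is the ``local half--plane property'' of Choe, Oxley, Sokal, and Wagner,
with the denominator cleared.

\begin{LMA}[compare \cite{COSW}, Section 3]
Let $Q$ be multiaffine with the half--plane property. For every $e\in E$,
at every point $\w\in\overline{H}^E$,
\begin{equation}\label{key}
\re\left(\overline{Q}\,\partial_eQ\right)\ \geq\ \re(w_e)\,|\partial_eQ|^2.
\end{equation}
\end{LMA}
\begin{proof}
By continuity we may take $\w\in H^E$, and we may assume that
$\partial_eQ\neq0$ at $\w$. Replacing $w_e$ by $w_e-Q/\partial_eQ$ produces
a zero of $Q$, so this number is not in $H$. Thus
$\re(Q/\partial_eQ)\geq\re(w_e)$. Multiply by $|\partial_eQ|^2$.
\end{proof}

\section{The Half--Plane Property and Real Zeros.}

We use \eqref{key} in two ways. Its left side is nonnegative, which lets us
differentiate. Its left side also vanishes at a zero of $Q$, which lets us
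move that zero.

\begin{proof}[Proof of Theorem 1.3]
Put $D_i:=\sum_{e\in C_i}y_e\partial_e$, and for $\eps\geq0$ define the
multiaffine polynomial
$$P_\eps(\w):=(\eps+D_1)^{c_1}\cdots(\eps+D_k)^{c_k}M(\w).$$
Let $\eps>0$. If $Q$ is multiaffine with the half--plane property then so is
$(\eps+D_i)Q$, because \eqref{key} gives
$$\re\left(\overline{Q}\cdot(\eps+D_i)Q\right)\geq\eps|Q|^2>0
\qquad\text{on }H^E.$$
Hence $P_\eps$ has the half--plane property, and so satisfies \eqref{key}.
Letting $\eps\to0$ at each fixed point, we find that $P_0$ satisfies
\eqref{key} on $\overline{H}^E$.

Let $\w(s,t)$ be the point with coordinates $y_es$ for $e\in S$, $y_et$ for
$e\in T$, and $0$ otherwise. For $A\subseteq C_i$, the value of
$D_i^{c_i}\w^A$ at this point is $c_i!\,\y^A$ if $|A|=c_i$, and is $0$ if
not. So, with $d:=\mathrm{rank}(\M)-(c_1+\cdots+c_k)$ and $t\neq0$,
\begin{equation}\label{value}
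P_0(\w(s,t))=c_1!\cdots c_k!\ t^d\,F(s/t).
\end{equation}

Suppose that $F$ has a zero outside $(-\infty,0]$, and write it as
$\zeta^2$ with $\zeta\in H$. Then $1/\zeta\in H$, and $P_0$ vanishes at
$\w(\zeta,1/\zeta)$ by \eqref{value}. At any zero of $P_0$ in
$\overline{H}^E$ with $\re(w_e)>0$, inequality \eqref{key} forces
$\partial_eP_0=0$. Since $P_0$ is multiaffine, changing $w_e$ to $y_e$ then
gives another zero in $\overline{H}^E$. Doing this for each $e\in S\cup T$
in turn, we arrive at the zero $\w(1,1)$. Thus $F(1)=0$ by \eqref{value}.
The coefficients of $F$ are nonnegative, so $F$ is identically zero.
\end{proof}

Several of the ingredients have a history. Obtaining coefficients as
iterated directional derivatives goes back to G{\aa}rding \cite{Ga}, and
the effect of such derivatives on the half--plane property is described in
Proposition 2.8 of \cite{COSW}. Operators of the form $1+\lambda\partial_e$
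were used by Nuij \cite{Nu}. Shifting a variable of degree one to produce a
derivative is the device behind the Lieb--Sokal Lemma (\cite{LS}; see
Lemma 3.2 of \cite{W3}). Moving one coordinate at a time is how Hurwitz's
Theorem is extended to several variables in Section 2.1 of \cite{COSW}.

Our contribution is the observation that \eqref{key} alone suffices. The
term $\eps$ keeps degenerate cases out of the induction. We then pass to
the limit in an inequality, for which continuity is enough, instead of in a
nonvanishing statement, for which one would invoke Hurwitz's Theorem.

\section{Matroids of rank three.}

We now drop the half--plane property and take $k=0$. Fix positive weights
$\y$ and a set $S\subseteq E$ of size $n$. Let $M_j=M_j(S,\y)$ be the total
weight of the bases with exactly $j$ elements in $S$. In the terminology of
\cite{W1}, $\M$ satisfies $\sqrt{\mathrm{BLC}}$ if, for all such $\y$ and
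$S$ and all $1\leq j\leq n-1$ with $M_j\neq0$,
\begin{equation}\label{root}
M_j^2>\left[1+\frac{1}{\min(j,n-j)}\right]M_{j-1}M_{j+1}.
\end{equation}

Wagner proves this in rank three from two Rayleigh--type inequalities,
Theorem 1.1 of \cite{W2} and Theorem 5.1 of \cite{W1}. Each is checked using
tables of six--element matroids. We bypass both inequalities and prove the
stronger bound $M_j^2\geq 3M_{j-1}M_{j+1}$ directly.

That bound is known today. It is a special case of the Lorentzian property
of basis--generating polynomials \cite{AOV,ALOV,BH}, and for $\y=\one$ it is
a case of the Stanley--Yan inequality \cite{Ya,CP}. Those proofs control the
signature of a Hessian by Hodge theory or by an eigenvalue argument. We
begin, as in \cite{ALOV,BH}, with the usual expression for the contractions
of rank two. The eigenvalue argument is then replaced by an explicit
hyperplane on which the Hessian is nonpositive.

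For a vector $\bv$ and a set $X$ of indices, write
$v(X):=\sum_{p\in X}v_p$.

\begin{LMA}
Let $\N$ be a simple matroid of rank three on a set $V$, with
basis--generating polynomial $N$. Let $\bb,\bv\in\mathbb{R}^V$, with $\bb$
nonnegative and nonzero. If $\sum_p b_p\,v(V\drop p)=0$ then
$\sum_p b_p\,\partial_pN(\bv)\leq0$.
\end{LMA}
\begin{proof}
Let $L$ range over the lines (flats of rank two) of $\N$. The lines through
$p$ partition $V\drop p$, and two points form a basis with $p$ exactly when
they lie in different parts. Hence
$$2\,\partial_pN(\bv)=v(V\drop p)^2-\sum_{L\ni p}v(L\drop p)^2.$$
With $g(X):=\sum_{p\in X}b_p\,v(X\drop p)^2$, we must therefore show that
$g(V)\leq\sum_Lg(L)$. Lagrange's identity gives
$$b(X)g(X)=\Big(\sum_{p\in X}b_p\,v(X\drop p)\Big)^2+h(X),$$
where $h(X):=\sum_{\{p,q\}\subseteq X}b_pb_q(v_p-v_q)^2$. For $X=V$ the
first term on the right is zero by hypothesis. Every pair of points lies on
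exactly one line, so
$$b(V)g(V)=h(V)=\sum_Lh(L)\leq\sum_Lb(L)g(L)\leq b(V)\sum_Lg(L).$$
Divide by $b(V)>0$.
\end{proof}

\begin{PROP}
If $\M$ has rank three or corank three then $M_j^2\geq3M_{j-1}M_{j+1}$ for
all $1\leq j\leq n-1$.
\end{PROP}
\begin{proof}
Since $M_j(S,\y)=\y^EM^*_{n-j}(S,\one/\y)$ for the dual matroid $\M^*$, we
may assume that the rank is three. The cases $j\geq3$ are then trivial, and
replacing $S$ by $E\drop S$ exchanges $M_j$ with $M_{3-j}$. So it is enough
to prove $M_1^2\geq3M_0M_2$ for every $S\subseteq E$, and we may assume that
$M_0>0$.

Let $\N$ be the simplification of $\M$, on the set $V$ of parallel classes
of nonloops. For $p\in V$, let $a_p:=y(p\cap S)$ and $b_p:=y(p\drop S)$.
Then
$$N(\ba+t\bb)=M_0t^3+M_1t^2+M_2t+M_3.$$
As $N(\bb)=M_0>0$, at least three of the $b_p$ are positive, and so
$\sum_pb_p\,b(V\drop p)>0$. Hence $\bv=\ba+t\bb$ satisfies the linear
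condition of Lemma 4.1 for some real $t$. For this $t$,
$$3M_0t^2+2M_1t+M_2=\sum_pb_p\,\partial_pN(\ba+t\bb)\leq0.$$
The quadratic on the left has positive leading coefficient, so its
discriminant $4M_1^2-12M_0M_2$ is nonnegative.
\end{proof}

\begin{THM}[Theorem 5.2 of \cite{W1}]
The condition $\sqrt{\mathrm{BLC}}$ holds for all matroids whose rank or
corank is three.
\end{THM}
\begin{proof}
The bracket in \eqref{root} is at most $2$. If $M_j\neq0$ then Proposition
4.2 gives $M_j^2>\frac23M_j^2\geq2M_{j-1}M_{j+1}$.
\end{proof}

The constant $3$ in Proposition 4.2 cannot be raised. Take the direct sum of
three parallel pairs, with unit weights, and let $S$ contain one element of
each pair. Then $\sum_jM_jx^j=(1+x)^3$, and equality holds.

\end{document}
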